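# The complexity of structure learning for vine copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vine copula model requires a vine structure, which in practice is chosen by heuristics. This paper determines what polynomial-time methods can guarantee. Without truncation, it is NP-hard to distinguish a copula that is exactly a simplified vine from one at total variation distance almost 1 from every simplified vine, whatever the structure and the pair-copulas. With truncation at a fixed level $t$, a polynomial-time algorithm attains at least $7^{-(t+1)}$ of the best possible gain in log-likelihood, AIC or BIC over independence. It applies to sequential fitting with arbitrary copula families and with mixed continuous and discrete variables. Exponential dependence on $t$ is unavoidable even for Gaussian copulas, so the best achievable ratio is $2^{\Theta(t)}$ unless P = NP. Exact optimization is NP-hard for every $t\ge2$.

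## 1. Introduction

When a response and its explanatory variables are observed together, predictions can be derived from a model for their joint distribution. Chang and Joe (2019) develop this approach with regular vine copulas and show how to compute the conditional distribution of the response from a fitted vine. The first step of their procedure, as of most applications of vines, is to choose the vine structure. They point out that enumeration is feasible only up to about eight variables, and they rely on a locally optimal structure.

Two questions underlie this step. *(A) If the distribution is a simplified vine for some structure, can that structure, or one nearly as good, be found efficiently? (B) For a given truncation level, how close to the best-fitting structure can an efficient algorithm come?*

For question (A), the default method is the sequential spanning tree algorithm of Dißmann et al. (2013). Kraus and Czado (2017) modify it to search for structures on which the simplifying assumption holds. Vatter and Nagler (2025) use random search, with guarantees relative to the candidates that were drawn. The review of Czado and Nagler (2022) regards structure selection as an open challenge.

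For question (B), Brechmann and Joe (2014, 2015) formulate the Gaussian version of the problem and propose neighbourhood and genetic searches. Chang, Pan and Joe (2019) apply Monte Carlo tree search, and Pfeifer and Kovács (2025) give a new greedy method. To our knowledge, this literature contains neither an approximation guarantee nor a proof of hardness.

The closest theory concerns Markov networks of treewidth $t$. The case $t=1$ is solved by a spanning tree (Chow and Liu, 1968). For discrete data, Srebro (2001) proves NP-hardness at $t=2$, and Karger and Srebro (2001) approximate the gain in log-likelihood within the factor $8^t\,t!\,(t+1)!$. These results do not settle (A) or (B). Vines obey the proximity condition, and the fit on one of their edges depends on the trees below it. Moreover, an untruncated vine imposes no conditional independence at all.

In this paper, we answer both questions in the worst case. The answer to (A) is negative with the largest possible gap (Theorem 3.2). The answer to (B) is a ratio of $2^{\Theta(t)}$ (Theorems 4.1 and 4.2). The algorithm can also enforce the restriction of Chang and Joe (2019) that the response is a leaf of every tree.

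Section 2 reviews vine structures and selection criteria. Section 3 treats untruncated vines and Section 4 treats truncated vines. Section 5 concludes. The proofs are in the appendices.

## 2. Vine copulas

### 2.1. Vine structures

We describe regular vines (Bedford and Cooke, 2002) by their arrays; see Dißmann et al. (2013) and Chapter 6 of Joe (2014) for this standard representation.

**Definition 2.1** (Vine array). Let $1\le t\le d-1$. A $t$-truncated vine $\mathcal V$ is given by an ordering $v_1,\dots,v_d$ of the variables and, for each $v=v_i$, a *column* $(v^{(1)},\dots,v^{(m)})$ of $m=\min(t,i-1)$ distinct earlier variables. For $0\le r\le m$ put
$$D_r(v)=\{v^{(1)},\dots,v^{(r)}\},\qquad N_r(v)=D_r(v)\cup\{v\}.$$
The sets $N_r(v)$ are the *clusters* of $\mathcal V$. It is required that each $D_r(v)$ with $r\ge1$ is a cluster. Tree $T_r$ consists of the edges $[v^{(r)},v\mid D_{r-1}(v)]$, and such an edge has cluster $N_r(v)$.

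The vine is *full* if $t=d-1$. We write $D(v)$ for the set of all entries in the column of $v$. A *partial array* satisfies the same requirement but may have shorter columns. The regression vines of Chang and Joe (2019) are those in which the response can be placed last.

**Lemma 2.1.**

(a) Clusters with the same last variable are nested. Every initial segment of a cluster is a cluster.

(b) Every cluster is connected in $T_1$.

(c) In a full vine, each pair $u,v$ is the conditioned pair of exactly one edge $[u,v\mid S(u,v)]$. Every cluster containing $u$ and $v$ contains $S(u,v)$.

(d) Every partial array can be completed to a $t$-truncated vine by appending entries to its columns.

### 2.2. Simplified vines and selection criteria

A distribution $Q$ is *$\mathcal V$-simplified* if, for each edge $[u,v\mid S]$ of the full vine $\mathcal V$, a single copula is a copula of the conditional law of $(X_u,X_v)$ given $X_S=x_S$ for $Q$-almost all $x_S$. The pair-copulas are otherwise unrestricted. Truncated models are included, by taking independence copulas in the higher trees. Total variation distance is normalized so that $0\le\mathrm{TV}\le1$.

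For an edge $e$, let $\mathcal V_e$ be the full vine formed by the clusters contained in the cluster of $e$. In sequential estimation, the pair-copula fitted on $e$ depends only on the data and on $\mathcal V_e$. This leads to the following definition.

**Definition 2.2** (Sequential criterion). A sequential criterion has the form
$$W(\mathcal V)=\sum_e w(\mathcal V_e),\qquad w\ge0 .$$
The part of the sum that comes from $T_r$ is denoted by $W_r(\mathcal V)$.

The improvement over independence in log-likelihood, AIC or BIC is a sequential criterion whenever the independence copula is a candidate on each edge. This holds for any copula families, and for continuous or discrete variables.

For Gaussian pair-copulas and a covariance matrix $\Sigma$, the criterion used by Brechmann and Joe (2014) is
$$W_\Sigma(\mathcal V)=-\sum_e\log(1-\rho_e^2)=\sum_v\log\frac{\operatorname{Var}(X_v)}{\operatorname{Var}(X_v\mid X_{D(v)})},\tag{2.1}$$
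where $\rho_e$ is the partial correlation on $e$.

## 3. Structure learning without truncation

We first construct copulas for which the simplifying assumption is equivalent to a list of combinatorial conditions on the vine. We then state the hardness theorem.

### 3.1. Copulas that encode constraints

A *constraint* is a triple $(a,B,C)$, where $\{a\}$, $B$ and $C$ are disjoint sets of variables and $1\le|B|\le3$. The variables in $\{a\}\cup B$ are *active* in it. A full vine *violates* the constraint if, for some $b\in B$,
$$S(a,b)\cap B=\emptyset\quad\text{and}\quad S(a,b)\cap C\ne\emptyset .$$
Otherwise the vine *respects* it.

Let $\mathcal C$ be a list of constraints in which each variable is active at most six times. A constraint shares an active variable with at most 20 others. Greedy colouring therefore assigns to each constraint a *level* in $\{1,\dots,21\}$, such that constraints sharing an active variable have different levels.

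Fix integers $M_1,\dots,M_{21}$. For each constraint $(a,B,C)$, of level $i$ say, independently draw a uniform $y\in\{0,\dots,M_i-1\}$ and a uniform permutation $\pi$ of this set. Number the permutations, so that $\pi$ is a digit in base $M_i!$. Then distribute digits as follows:

- the variable $a$ receives the two consecutive digits $\pi$ and $\pi(y)$;
- each $b\in B$ receives the digit $y$;
- each $c\in C$ receives the digit $\pi$.

Each variable $v$ lists first the digits from the constraints in which it is active, by increasing level, and then its other digits in a fixed order. If these digits are $\delta_1,\dots,\delta_k$, in bases $n_1,\dots,n_k$, put
$$X_v=\sum_{j=1}^k\frac{\delta_j}{n_1\cdots n_j}+\frac{\xi_v}{n_1\cdots n_k},$$
where the remainders $\xi_v$ are independent $U(0,1)$ variables.

The digits of a single variable are independent and uniform, so the law $P_{\mathcal C}$ of $(X_v)$ is a copula. Its density is piecewise constant. Given $\mathcal C$, the density can be evaluated and the copula can be simulated in polynomial time.

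**Proposition 3.1.** For each $\eta\in(0,1)$ there are $M_1,\dots,M_{21}$, depending only on $\eta$, such that the following holds for every list $\mathcal C$ as above and every full vine $\mathcal V$.

(i) If $\mathcal V$ respects all the constraints, then $P_{\mathcal C}$ is $\mathcal V$-simplified.

(ii) If $\mathcal V$ violates a constraint, then $\mathrm{TV}(P_{\mathcal C},Q)\ge1-\eta$ for every $\mathcal V$-simplified $Q$.

Part (ii) has to allow for a $Q$ whose conditional margins are deliberately distorted. The proof shows that one copula, even after arbitrary monotone changes of its two margins, can follow only a vanishing fraction of all permutations.

**Example 3.1** (Three variables). Every vine on three variables violates one of the constraints $(1,\{2\},\{3\})$, $(2,\{3\},\{1\})$ and $(3,\{1\},\{2\})$. Hence some trivariate copula is at distance at least $1-\eta$ from all simplified vines. Mroz, Fuchs and Trutschnig (2021) showed that simplified copulas are nowhere dense in total variation. The example shows that the distance to them can be almost maximal.

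### 3.2. Hardness

**Theorem 3.2.** Fix $\eta\in(0,1)$. Given $\mathcal C$, it is NP-hard to distinguish between the following two cases.

1. $P_{\mathcal C}$ is $\mathcal V$-simplified for some $\mathcal V$.
2. $\mathrm{TV}(P_{\mathcal C},Q)\ge1-\eta$ for every $\mathcal V$ and every $\mathcal V$-simplified $Q$.

Moreover, unless NP = RP, no randomized polynomial-time algorithm does the following. Given independent observations from a simplified vine copula $P$, it returns, with probability at least $1/2$, a structure $\mathcal V$ for which some $\mathcal V$-simplified $Q$ satisfies $\mathrm{TV}(P,Q)<1-\eta$.

The theorem makes no assumption on how the pair-copulas are estimated. It covers joint and sequential estimation, and parametric and nonparametric families.

The inequality $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$ shows that the Kullback–Leibler divergence in case 2 is at least $\log\{1/(2\eta)\}$. Thus no constant bound on the excess divergence can be guaranteed either. The hard instances form a finite class of size $2^{\mathrm{poly}(d)}$, so polynomially many observations would suffice with unlimited computation.

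## 4. Structure learning with truncation

Truncation changes the answer. Section 4.1 gives an algorithm whose guarantee does not depend on the dimension. Section 4.2 shows that the order of this guarantee is optimal, and Section 4.3 makes a comparison with greedy selection.

### 4.1. An algorithm with a guarantee

A *pattern* $p$ is a full vine array on an ordered list of $|p|\le t+1$ distinct variables; the empty pattern is allowed. The *prefixes* of $p$ are obtained by keeping its first few columns. We write $p\succ q$ if $q$ is a proper prefix of $p$, and $p^-$ for the longest proper prefix. A *rival* of $p$ is a different pattern with the same last variable and at least the same length.

Let $w(p)$ be the weight of the top edge of $p$, with $w(p)=0$ for $|p|\le1$. Put $\beta=29/192$, which exceeds $1/7$.

**Algorithm 4.1.**

1. Maximize $\sum_p\beta^{|p|}w(p)\,y_p$ over $y\ge0$ with $y_\emptyset=1$, subject to
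$$\sum_{p\succ q,\ |p|=j,\ p\text{ ends in }v}y_p\le y_q\qquad\text{for all } q,\ j>|q|,\ v.\tag{4.1}$$
2. For each nonempty $p$, toss an independent coin with probability of heads $y_p/(4y_{p^-})$, taken as $0$ if $y_p=0$. Call $p$ *drawn* if the coins of all its nonempty prefixes show heads.
3. *Keep* $p$ if it is drawn and no rival of any of its nonempty prefixes is drawn.
4. Give the last variable of each kept pattern its column in that pattern. Complete the resulting partial array by Lemma 2.1(d).

**Theorem 4.1.** For every sequential criterion, Algorithm 4.1 can be made deterministic, and it then returns a $t$-truncated vine $\widehat{\mathcal V}$ with
$$W(\widehat{\mathcal V})\ \ge\ \max_{\mathcal V}\sum_{r=1}^t7^{-(r+1)}W_r(\mathcal V)\ \ge\ 7^{-(t+1)}\max_{\mathcal V}W(\mathcal V).$$
There are at most $(t+1)d^{t+1}2^{t(t-1)/2}$ nonempty patterns. The running time is polynomial in this number and in the bit length of the weights. The same statement holds within the class of vines in which a given response is last.

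The idea of rounding a linear program over a tree of prefixes is due to Karger and Srebro (2001), who call the resulting structures windmill farms. Two changes remove the factorials from their bound.

- In a vine, a variable ends at most one cluster of each size. Hence (4.1) relaxes the vine problem itself.
- Conflicts are decided in favour of the *longer* pattern. The chance of meeting a rival is then bounded by a convergent series.

Since a pattern records a whole subvine, the weights may also depend on the lower trees, as they do outside the Gaussian case.

### 4.2. Lower bounds for Gaussian vines

In this subsection the input is a rational positive definite matrix $\Sigma$.

**Theorem 4.2.** There are constants $c>0$ and $t_0$ such that, for each fixed $t\ge t_0$, it is NP-hard to find a $t$-truncated vine $\widehat{\mathcal V}$ with
$$W_\Sigma(\widehat{\mathcal V})\ge2^{-ct}\max_{\mathcal V}W_\Sigma(\mathcal V).$$
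This remains true when the eigenvalues of the correlation matrix are bounded below by a suitable positive constant depending only on $t$.

Theorems 4.1 and 4.2 together show that the best polynomial-time approximation ratio is $2^{\Theta(t)}$, unless P = NP. The next proposition covers the small truncation levels used in practice.

**Proposition 4.3.** For each fixed $t\ge2$, finding a $t$-truncated vine that maximizes $W_\Sigma$ is NP-hard, even if $\Sigma$ is a correlation matrix with all eigenvalues within $1/(4d^2)$ of $1$.

### 4.3. Comparison with greedy selection

Brechmann and Joe (2014) observed that sequential spanning trees need not be optimal. The loss is controlled by collinearity.

**Proposition 4.4.** Let $\lambda$ be the smallest eigenvalue of the correlation matrix. If the first tree of $\widehat{\mathcal V}$ is a maximum spanning tree for the absolute correlations, then
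$$W_\Sigma(\widehat{\mathcal V})\ge\frac{\lambda}{t}\max_{\mathcal V}W_\Sigma(\mathcal V).$$

**Example 4.1** (No uniform guarantee for greedy selection). Take $d=4$, $t=2$ and $0<\varepsilon<1$, with
$$\rho_{13}=-\tfrac12,\quad\rho_{12}=\rho_{23}=\tfrac{1-\varepsilon}2,\quad\rho_{14}=-\rho_{34}=\tfrac23,\quad\rho_{24}=0 .$$
These correlations arise when $X_2$ and $X_4$ equal $(1-\varepsilon)(X_1+X_3)$ and $\frac49(X_1-X_3)$ plus independent noise.

Up to symmetry, the maximum spanning tree is the path 2–1–4–3. This forces the second tree, and gives $W_\Sigma\le2\log\frac{36}{11}+\log\frac59<2$. A vine with the cluster $\{1,2,3\}$ has $W_\Sigma\ge\log\{1/(2\varepsilon)\}$. The greedy ratio therefore tends to $0$ with $\varepsilon$.

## 5. Conclusion

Without truncation, the existence of an exact simplified vine does not make even a rough one computable in polynomial time, unless P = NP. With truncation, a fraction of the optimal gain that is independent of the dimension can always be attained. The best such fraction decays exponentially in the truncation level.

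These are worst-case results. The copulas in Section 3 are not smooth and involve very large constants, and Theorem 3.2 concerns the joint distribution, not only the conditional law of a response. Algorithm 4.1 is practical only for small $t$. We have not determined the base of the exponential, which lies between $2^c$ and $7$.

A guarantee for an untruncated search must rest on more than the simplifying assumption. One direction for further work is to ask whether Theorem 3.2 persists when the pair-copulas belong to the usual parametric families.

## Appendix A. Proof of Lemma 2.1

(a) The clusters with last variable $v$ are the nested sets $N_r(v)$. Deleting $v$ leaves the cluster $D_r(v)$, and we repeat.

(b) By induction $D_r(v)$ is connected, and $v$ is adjacent to $v^{(1)}\in D_r(v)$.

(c) Suppose $u$ precedes $v$. Then $u=v^{(r)}$ for exactly one $r$, and $S(u,v)=D_{r-1}(v)$. If a cluster contains $u$ and $v$, its initial segment up to $v$ is some $N_{r'}(v)$. This segment contains $u$, so $r'\ge r$.

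(d) Treat the columns in order. Suppose those before $v_i$ are complete and that of $v_i$ has $r<\min(t,i-1)$ entries. If $r=0$, append any earlier variable. Otherwise $D_r(v_i)=N_{r-1}(v_j)$ for some $r\le j<i$. This set is contained in $N_r(v_j)$ if $j>r$, and in $N_r(v_{r+1})$ if $j=r$. Append the one additional element of that cluster, and repeat. ∎

## Appendix B. Proofs for Section 3

### B.1. One copula follows few permutations

Regard a bivariate copula $K$ as a measure. For a permutation $\pi$ of $\{0,\dots,M-1\}$, define
$$\omega_K(\pi)=\sup\sum_{y=0}^{M-1}\min\Bigl\{\frac1M,\ K(I_{\pi(y)}\times J_y)\Bigr\}.$$
The supremum is over increasing sequences $I_0<\dots<I_{M-1}$ and $J_0<\dots<J_{M-1}$ of disjoint, possibly empty, subintervals of $[0,1]$.

**Lemma B.1.** For uniform $\pi$, we have $\sup_K\mathrm E\,\omega_K(\pi)\to0$ as $M\to\infty$.

*Proof.* Fix an integer $h\ge1$ and let $r=\lceil M/h\rceil$. Rectangles of mass less than $1/(hM)$ contribute at most $1/h$ in total. So if $\omega_K(\pi)>2/h$, there is a choice of intervals for which $r$ of the rectangles $I_{\pi(y)}\times J_y$ have mass at least $1/(hM)$.

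Shrink the sides of these $r$ rectangles to open intervals with endpoints in $(8hM)^{-1}\mathbb Z$, moving each endpoint by at most one grid step. The margins of $K$ are uniform, so each rectangle keeps mass at least $1/(2hM)$. Such a permutation $\pi$ is determined by the following data.

1. The two systems of $r$ disjoint grid intervals. Each is determined by its sets of left and right endpoints, which gives at most $2^{32hM}$ choices in total.
2. Which of the $r^2$ product rectangles are the chosen ones. These products are disjoint, so at most $2hM$ of them have mass at least $1/(2hM)$. This gives at most $2^{2hM}$ choices.
3. The set of the $r$ positions $y$ and the set of their images. This gives at most $4^M$ choices. Since the intervals are increasing, items 1–3 determine $\pi$ on these positions.
4. The remaining values of $\pi$, with $(M-r)!$ choices.

Therefore
$$\Pr\{\omega_K(\pi)>2/h\}\le2^{36hM}\frac{(M-r)!}{M!}\le\frac{2^{36hM}}{r!}.$$
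The right side does not depend on $K$ and tends to $0$ as $M\to\infty$. Since $\omega_K\le1$ and $h$ is arbitrary, the lemma follows. ∎

### B.2. Proof of Proposition 3.1

Put $L_i=\prod_{j<i}(M_j!\,M_j)$. By Lemma B.1 we can choose $M_1,M_2,\dots,M_{21}$ in turn so that
$$L_i^2\,\sup_K\mathrm E\,\omega_K(\pi)\le\eta^2/4\tag{B.1}$$
when $\pi$ is a uniform permutation of $M_i$ points.

**(i)** Fix an edge $[u,v\mid S]$ and condition on $X_S$. The draws for different constraints remain independent. For a constraint $(a,B,C)$, the permutation $\pi$ is known exactly when $S$ meets $\{a\}\cup C$. The digit $y$ is known exactly when $S$ meets $\{a\}\cup B$. Whichever of the two are unknown remain independent and uniform.

For a variable outside $S$, call a digit $\pi$ *free* if $\pi$ is unknown. Call a digit $y$ or $\pi(y)$ *free* if $y$ is unknown. Which digits are free depends only on the set $S$.

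The free digits of one variable are conditionally independent and uniform. Each of its other digits is a function of $X_S$ and its preceding digits. Let $U_u$ be the number formed from the free digits of $u$ and the remainder $\xi_u$. Given $X_S$, this number is uniform and $X_u$ is a strictly increasing function of it. The same holds for $U_v$. Hence the conditional copula is the conditional law of $(U_u,U_v)$.

It therefore suffices to show that, for each constraint, the joint law of the free digits of $u$ and $v$ does not depend on $X_S$. This is clear if one of them has no free digit from the constraint. Up to symmetry, the remaining cases are as follows.

- If $u,v\in B$ or $u,v\in C$, the two free digits are equal and uniform.
- If $u\in B$ and $v\in C$, they are independent and uniform.
- If $u=a$ and $v\in C$, both have the free digit $\pi$. If $\pi(y)$ is free, it is uniform and independent of $\pi$.
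- If $u=a$ and $v\in B$, then $y$ is unknown, so $S$ misses $B$. Since the vine respects the constraint, $S$ also misses $C$. Thus $(\pi,\pi(y),y)$ has its unconditional law.

This proves (i).

**(ii)** Let $(a,B,C)$ have level $i$ and be violated at $b\in B$. Write $S=S(a,b)$ and $M=M_i$. Let $K$ be the pair-copula of $Q$ on $[a,b\mid S]$.

Let $P_z$ and $Q_z$ be the conditional laws of $(X_a,X_b)$ given $X_S=z$ under $P_{\mathcal C}$ and $Q$. By Sklar's theorem, $Q_z$ is the image of $K$ under a nondecreasing map in each coordinate. On $Q$-null sets we choose $Q_z$ to have this form too.

Under $P_{\mathcal C}$, the permutation $\pi$ is a function of $z$, whereas $y$ is uniform given $z$. Let $\alpha$ and $\alpha'$ be the strings of digits of $a$ and $b$ that precede the digits of this constraint. Each string takes at most $L_i$ values.

Let $R(\alpha,\alpha',y)$ be the rectangle on which $X_a$ begins with $(\alpha,\pi,\pi(y))$ and $X_b$ begins with $(\alpha',y)$. For fixed $z$ these rectangles are disjoint and carry $P_z$, and each has $P_z$-mass at most $1/M$. For fixed $\alpha$ and $\alpha'$, the preimages of their sides under the two nondecreasing maps are intervals as in the definition of $\omega_K(\pi)$. Hence
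$$1-\mathrm{TV}(P_z,Q_z)\le\sum_{\alpha,\alpha',y}\min\Bigl\{\frac1M,\,Q_z\bigl(R(\alpha,\alpha',y)\bigr)\Bigr\}\le L_i^2\,\omega_K(\pi).\tag{B.2}$$

Let $f$ and $g$ be densities of $X_S$ under $P_{\mathcal C}$ and $Q$ with respect to a common measure. Recall that $1-\mathrm{TV}$ is the mass of the minimum of two measures, and that it cannot decrease when we pass to the margin of $(X_S,X_a,X_b)$.

The set $\{g>2f/\eta\}$ has $P_{\mathcal C}$-probability at most $\eta/2$. Outside it, $\min(fP_z,gQ_z)\le(2/\eta)f\min(P_z,Q_z)$. As $\pi$ is uniform under $P_{\mathcal C}$, (B.1) and (B.2) give
$$1-\mathrm{TV}(P_{\mathcal C},Q)\le\frac\eta2+\frac2\eta\,L_i^2\,\mathrm E\,\omega_K(\pi)\le\eta .\qquad∎$$

### B.3. Proof of Theorem 3.2

Satisfiability is NP-complete for formulas in which each clause has three distinct variables and each variable occurs in at most four clauses (Tovey, 1984). Take such a formula with $n$ Boolean variables and $m$ clauses, and put $k=\max(n,m)$.

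The random variables are indexed by $s_1,\dots,s_k$, by the literals $\ell_i,\bar\ell_i$ for $i\le n$, and by $z_1,\dots,z_m$. Thus $d=k+2n+m$. Let $B_j$ be the set of literals in clause $j$, and $\bar B_j$ the set of their negations. Write $*$ for the set of all variables that are not active in the constraint at hand. The list $\mathcal C$ consists of

1. $(s_i,\{s_{i-1}\},*)$ for $2\le i\le k$;
2. $(\ell_i,\{\bar\ell_i\},*)$ and $(s_i,\{\ell_i,\bar\ell_i\},*)$ for $i\le n$;
3. $(z_j,B_j,*)$ for $j\le m$;
4. $(z_j,\{s_j\},\bar B_j)$ for $j\le m$.

Each variable is active at most six times. We show that some vine respects $\mathcal C$ if and only if the formula is satisfiable.

*From a vine to an assignment.* Suppose $\mathcal V$ respects a constraint $(a,B,*)$. Choose $b\in B$ with $|S(a,b)|$ minimal. If some $b'\in B$ were in $S(a,b)$, then by Lemma 2.1(c) the cluster of the edge for $a,b'$ would be a proper subset of the cluster for $a,b$. This contradicts minimality. So $S(a,b)$ misses $B$, and hence it is empty. Thus $T_1$ has an edge between $a$ and $B$.

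The constraints of types 1–3 yield $d-1$ distinct edges in this way, so these are all the edges of $T_1$. Declare the literal adjacent to $s_i$ to be true. Let $\ell\in B_j$ be the neighbour of $z_j$. If $\ell$ were false, the path from $z_j$ to $s_j$ in $T_1$ would pass through its negation. By Lemma 2.1(b), that negation would lie in $S(z_j,s_j)$, violating the constraint of type 4. Hence every clause is satisfied.

*From an assignment to a vine.* Order the variables as $s_1,\dots,s_k$, then the true literals, then the false literals, then $z_1,\dots,z_m$. Assign columns as follows.

- The variable $s_i$ has column $(s_{i-1},\dots,s_1)$, so every interval of the $s_i$ is a cluster.
- The true literal of the $i$th Boolean variable has column $\sigma_i=(s_i,s_{i-1},\dots,s_1,s_{i+1},\dots,s_k)$.
- A false literal has the one-entry column consisting of its negation.
- The variable $z_j$ has column $(\ell,\sigma_i)$, where $\ell\in B_j$ is true and belongs to the $i$th Boolean variable.

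This is a partial array. Complete it to a full vine by Lemma 2.1(d).

In each constraint of types 1–3, the variable $a$ is adjacent in $T_1$ to some $b_0\in B$, and the path from $a$ to any other $b\in B$ passes through $b_0$. So $S(a,b_0)=\emptyset$ and $b_0\in S(a,b)$, and the constraint is respected. The cluster $\{z_j,\ell,s_1,\dots,s_k\}$ contains $S(z_j,s_j)$ and misses $\bar B_j$. So the constraints of type 4 are respected too.

By Proposition 3.1, satisfiable formulas give case 1 and unsatisfiable formulas give case 2.

For the last assertion, simulate $P_{\mathcal C}$ and run the algorithm on the simulated data. If the formula is satisfiable, then with probability at least $1/2$ the output respects $\mathcal C$, by Proposition 3.1(ii). Its first tree then gives a satisfying assignment, which can be checked. ∎

## Appendix C. Proof of Theorem 4.1

**Number of patterns.** A cluster $N_r(v)$ with $r\ge1$ contains exactly two clusters with one element fewer, namely $N_{r-1}(v)$ and $D_r(v)$. Reading the $i$th column of a pattern backwards therefore gives $2^{i-2}$ choices for $i\ge2$. So there are at most $d^j2^{(j-1)(j-2)/2}$ patterns of length $j$.

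**The linear program is a relaxation.** Let $N$ be a cluster of a vine $\mathcal V$. By Lemma 2.1(a), if $u$ is the $i$th variable of $N$, the initial segment of $N$ up to $u$ is $N_{i-1}(u)$. Keep the first $i-1$ entries in the column of each such $u$. This gives a pattern $p(N)$ whose clusters are the clusters of $\mathcal V$ contained in $N$. Its prefixes are the patterns of the initial segments of $N$.

Put $y_p=1$ for these patterns and the empty one, and $y_p=0$ otherwise. At most one cluster has a given size and last variable, and $y_q=0$ forces $y_p=0$ for $p\succ q$. So (4.1) holds. The optimal value of the program is therefore at least $\sum_r\beta^{r+1}W_r(\mathcal V)$.

**The output is a vine.** The kept patterns are closed under taking nonempty prefixes. No two of them have the same last variable, since one would be a drawn rival of the other.

Order the variables by the length of the kept pattern that they end. Put the remaining variables last, with empty columns. Every column of a kept pattern is then the column assigned to its variable in step 4, so we have a partial array.

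After completion, each kept pattern equals $p(N)$ for its own cluster $N$. All weights are nonnegative, so
$$W(\widehat{\mathcal V})\ge\sum_{p\text{ kept}}w(p).\tag{C.1}$$

**The probability of keeping a pattern.** Let $p$ have length $m$ and $y_p>0$, and let $p_0,\dots,p_m$ be its prefixes. By (4.1), $y_{p_j}\le y_{p_{j-1}}$, so the coin probabilities are well defined. They telescope, and $p$ is drawn with probability $4^{-m}y_p$. Condition on this event. The other coins remain independent.

A rival of $p_j$ cannot have $p_j$ as a prefix, because it ends in the same variable. For $0\le i<j\le k$, let $\mathcal R(i,j,k)$ be the set of rivals of $p_j$ of length $k$ whose longest common prefix with $p$ is $p_i$. A member $q$ of this set is drawn with conditional probability $4^{-(k-i)}y_q/y_{p_i}$. By (4.1), the conditional probability that some member is drawn is at most $4^{-(k-i)}$.

The events that no member of $\mathcal R(i,j,k)$ is drawn are decreasing in the coins. By the inequality of Harris (1960), the probability of an intersection of decreasing events under a product measure is at least the product of their probabilities.

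For fixed $j$ and $n\ge1$, at most $n$ pairs $(i,k)$ have $k-i=n$. Also
$$\prod_{n\ge1}(1-4^{-n})^n\ge\frac34\Bigl(1-\sum_{n\ge2}n4^{-n}\Bigr)=\frac34\cdot\frac{29}{36}=\frac{29}{48}.$$
Hence
$$\Pr(p\text{ is kept})\ge4^{-m}y_p\,(29/48)^m=\beta^my_p .$$
The expectation of the right side of (C.1) is therefore at least the optimal value of the linear program.

**Derandomization.** Fix the coins one at a time, never decreasing the conditional expectation of the right side of (C.1). This expectation can be computed exactly, as follows.

Let $\theta_q$ be the current probability of heads for $q$. Fix $p$, and let $\mathcal R$ be the set of rivals of its nonempty prefixes. The probability that $p$ is kept is $\prod_{j=1}^m\theta_{p_j}$ times $\prod_{|q|=1}\phi(q)$. Here $\phi$ is computed, with $\theta$ set to $1$ on the prefixes of $p$, from
$$\phi(q)=1-\theta_q+\theta_q\,\mathbb I\{q\notin\mathcal R\}\prod_{q':\ q'^-=q}\phi(q').$$
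Each coin probability enters at only one node of this recursion, so all numbers have polynomial bit length.

Since $0.9\,\beta^m\ge7^{-m}$ for $m\ge2$, it suffices to use rational weights between $0.9\,w(p)$ and $w(p)$. This covers logarithmic criteria such as (2.1).

Finally, to keep a response last, use only patterns in which it is absent or last, and place it last in the output ordering. The argument is unchanged. ∎

## Appendix D. Proof of Theorem 4.2

We use the following consequence of the PCP theorem (Arora et al., 1998; Papadimitriou and Yannakakis, 1991). There are constants $\Delta$ and $\gamma\in(0,1/6)$ for which this problem is NP-hard. Given a graph $G$ with $n$ vertices and all degrees between $1$ and $\Delta$, distinguish the *yes* case, in which its independence number is at least $n/3$, from the *no* case, in which it is at most $(1/3-2\gamma)n$.

The proof uses two familiar devices: dispersers, as in Hazan, Safra and Schwartz (2006), and recursive composition, as in Halperin and Krauthgamer (2003).

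### D.1. A packing problem with a gap

Put $\theta=\gamma/8$, $q=\lceil2/\theta^2\rceil$ and $M=\lceil8(t+1)/\gamma\rceil$. There are permutations $\sigma_1,\dots,\sigma_q$ of $\{1,\dots,M\}$ such that
$$|I|,|I'|\ge\theta M\ \Longrightarrow\ \sigma_k(I)\cap I'\ne\emptyset\ \text{ for some }k.\tag{D.1}$$
Indeed, independent uniform permutations fail with probability at most $4^Me^{-q\theta^2M}<1$. As $M$ depends only on $t$, they can be found by exhaustive search.

Orient the edges of $G$. Define sets $h(g,i)$ for vertices $g$ and $i\le M$ as follows. For each edge $(g,g')$, each $i\le M$ and each $k\le q$, create one point, lying in $h(g,i)$ and $h(g',\sigma_k(i))$.

This gives a family $\mathcal H$ of $nM$ nonempty sets. Each has at most $s=\Delta q$ points, and $s$ does not depend on $t$. In the yes case, $\mathcal H$ contains at least $nM/3$ disjoint sets.

**Lemma D.1.** In the no case, suppose each member of $\mathcal F\subseteq\mathcal H$ is a clique in one graph of treewidth at most $t$. Then $|\mathcal F|\le(1/3-\gamma)nM$.

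*Proof.* Put $I_g=\{i:h(g,i)\in\mathcal F\}$. It suffices to show that the vertices with $|I_g|\ge\gamma M$ form an independent set, since then $|\mathcal F|\le(1/3-2\gamma)nM+\gamma nM$. Suppose $(g,g')$ is an edge between two such vertices.

Take a tree decomposition with bags of size at most $t+1$, and assign each member of $\mathcal F$ to a bag containing it. Choose a bag whose removal leaves no component with more than half of the sets $h(g,i)$, $i\in I_g$.

Discard the members of $\mathcal F$ that meet this bag. There are at most $2(t+1)\le\gamma M/4$ of them. Any two remaining members that intersect are assigned to the same component.

Collect components until they first hold at least $|I_g|/8$ of the remaining sets $h(g,i)$. They then hold fewer than $5|I_g|/8$, so the other components also hold at least $|I_g|/8$. One of these two groups holds at least $3|I_{g'}|/8$ of the remaining sets $h(g',i')$. Those sets are disjoint from the sets $h(g,i)$ in the other group. This contradicts (D.1). ∎

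### D.2. Composition

Let $\ell=\lfloor t/(2s)\rfloor\ge1$. For each sequence of fewer than $\ell$ members of $\mathcal H$, take a fresh copy of the point set.

For $\mathbf h=(h_1,\dots,h_\ell)\in\mathcal H^\ell$, form the union over $i$ of the set $h_i$ in the copy indexed by $(h_1,\dots,h_{i-1})$. Add private points to obtain a set $E_{\mathbf h}$ of exactly $t$ points. At least $t/2$ of them are private. Add one further variable $u_{\mathbf h}$, and put $\bar E_{\mathbf h}=E_{\mathbf h}\cup\{u_{\mathbf h}\}$.

The variables are all the points and all the $u_{\mathbf h}$, so $d\le(t+1)(nM)^\ell$. Let $F(\mathcal V)$ be the number of sets $\bar E_{\mathbf h}$ that are clusters of $\mathcal V$. Put
$$F_1=(nM/3)^\ell,\qquad F_0=\{(1/3-\gamma)nM\}^\ell .$$

*In the yes case, some vine has $F\ge F_1$.* Use the sequences whose entries come from a disjoint subfamily of size at least $nM/3$. List each $\bar E_{\mathbf h}$ block by block, followed by its private points and $u_{\mathbf h}$. Two such lists share an initial part and are otherwise disjoint. Give each listed variable its predecessors in the list as its column, and order the variables by column length. This is a partial array, and Lemma 2.1(d) completes it.

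*In the no case, every vine has $F\le F_0$.* Join each $v$ to all of $D(v)$. Every cluster is a clique of this graph, and eliminating the variables in reverse order shows that its treewidth is at most $t$. Apply Lemma D.1 in each copy of the point set. Among the sequences counted by $F$, each initial part has at most $(1/3-\gamma)nM$ continuations by one set. Hence $F\le F_0$.

### D.3. The covariance matrix

Let the $X^0_x$, for points $x$, be independent standard normal variables, and put $X^0_{u_{\mathbf h}}=\sum_{x\in E_{\mathbf h}}X^0_x$. Their covariance matrix $\Sigma^0$ has integer entries and diagonal entries at most $t$. Let $\Sigma=\Sigma^0+\varepsilon I$ with $0<\varepsilon<1$, and put $\Lambda=\log(1/\varepsilon)$ and $b=(t+1)\log(t+1)$.

A linear relation among the $X^0$ involves some $u_{\mathbf h}$. With each $u_{\mathbf h}$ that it involves, it also involves all the private points of $E_{\mathbf h}$. If it involves two of the $u_{\mathbf h}$, it thus has at least $t+2$ variables. So the only linearly dependent sets of at most $t+1$ variables are the $\bar E_{\mathbf h}$.

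Consider the term of $v$ in (2.1), and note that $1\le\Sigma_{vv}\le t+1$.

- Suppose $D(v)\cup\{v\}$ is not one of the $\bar E_{\mathbf h}$. Its determinant in $\Sigma^0$ is a positive integer, and that of $D(v)$ is at most $t^t$ by Hadamard's inequality. Adding $\varepsilon I$ can only increase a conditional variance, so $\operatorname{Var}(X_v\mid X_{D(v)})\ge t^{-t}$. The term lies in $[0,b]$.
- Suppose $D(v)\cup\{v\}=\bar E_{\mathbf h}$. The relation has coefficients $\pm1$, so the conditional variance lies in $[\varepsilon,(t+1)\varepsilon]$. The term lies in $[\Lambda-b,\Lambda+b]$.

Therefore $|W_\Sigma(\mathcal V)-\Lambda F(\mathcal V)|\le db$ for every $\mathcal V$.

Choose a rational $\varepsilon$, depending only on $t$, with $\Lambda\ge2(t+1)6^\ell b$. Since $F_0\ge(nM/6)^\ell$, we get $db\le\Lambda F_0/2$. So the optimum is at least $\Lambda F_1/2$ in the yes case, whereas every vine with $F\le F_0$ has $W_\Sigma\le3\Lambda F_0/2$. The ratio of these two bounds is
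$$\tfrac13(1-3\gamma)^{-\ell},$$
which exceeds $2^{ct}$ for a suitable $c>0$ and all large $t$.

An algorithm with the guarantee in the theorem would thus return a vine with $F>F_0$ exactly in the yes case. The reduction takes polynomial time for fixed $t$, and the eigenvalues of the correlation matrix are at least $\varepsilon/(t+1)$. ∎

## Appendix E. Proofs of Propositions 4.3 and 4.4

Let $R$ be the correlation matrix of $D(v)\cup\{v\}$, with eigenvalues in $[\lambda,\mu]$, and let $e$ be the coordinate vector of $v$. The term of $v$ in (2.1) is $\log(1+\tau_v)$, where
$$\tau_v=e^\top R^{-1}e-1=e^\top(R-I)R^{-1}(R-I)e .$$
Hence
$$\frac1\mu\sum_{u\in D(v)}\rho_{uv}^2\ \le\ \tau_v\ \le\ \frac1\lambda\sum_{u\in D(v)}\rho_{uv}^2 .\tag{E.1}$$

### E.1. Proof of Proposition 4.4

In any vine, the pairs $\{v,v^{(r)}\}$ for a fixed $r$ form a forest. Their squared correlations therefore sum to at most the corresponding sum over a maximum spanning tree. That sum is at most $W_\Sigma(\widehat{\mathcal V})$, because $\rho^2\le-\log(1-\rho^2)$. Now sum over $r\le t$, and use (E.1) and $\log(1+\tau_v)\le\tau_v$. ∎

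### E.2. Proof of Proposition 4.3

Take a formula with three distinct variables in each clause. Define a graph $\Gamma$ with the following vertices and edges.

- A set $Z$ of $t-2$ vertices, each adjacent to all other vertices.
- Two adjacent vertices $o$ and $o'$.
- For each Boolean variable, vertices $\ell_i,\bar\ell_i,x_i,x_i'$. Join $\ell_i$ to $o$ and $o'$. Join $\bar\ell_i$ to $\ell_i$ and $o$. Join both $x_i$ and $x_i'$ to $\ell_i$ and $\bar\ell_i$.
- For each clause, a vertex $z_j$, joined to its three literals and to the three corresponding $x_i$.

We claim that the formula is satisfiable if and only if some $t$-truncated vine has all its conditioned pairs in $\Gamma$.

Given a satisfying assignment, order the vertices as $Z,o,o'$, then the $\ell_i$, the $\bar\ell_i$, the $x_i$, the $x_i'$ and the $z_j$. Each of the first $t$ vertices has all its predecessors, in order, as its column. Every other column starts with $Z$ and ends with two entries:

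- $(o,o')$ for $\ell_i$;
- $(\ell_i,o)$ for $\bar\ell_i$;
- the true literal and then the false literal for $x_i$ and $x_i'$;
- $(x_i,\ell)$ for $z_j$, where $\ell$ is a true literal of the clause and belongs to variable $i$.

Each initial set of these columns is a cluster. So this is a vine, and its conditioned pairs lie in $\Gamma$.

Conversely, in such a vine every cluster is a clique of $\Gamma$, and every vertex lies in a cluster of size $t+1$. For $x_i'$, this cluster contains $\ell_i$ and $\bar\ell_i$ but not $x_i$. For $z_j$, it contains two adjacent neighbours of $z_j$ outside $Z$. These must be a literal $\ell$ of the clause and its $x_i$, and the cluster does not contain the negation of $\ell$. Declare $\ell$ true.

Suppose both $\ell_i$ and $\bar\ell_i$ were declared true. Then three clusters would meet $\{x_i,\ell_i,\bar\ell_i\}$ in its three different pairs. The last of these three variables lies in two of the clusters. Their initial segments up to that variable are not nested, contradicting Lemma 2.1(a). So the assignment is consistent, and the claim holds.

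Finally, let $\Sigma=I+\delta A$, where $A$ is the adjacency matrix of $\Gamma$ and $\delta=1/(4d^3)$. Its eigenvalues are within $\zeta=1/(4d^2)$ of $1$. By (E.1), $\tau_v\le\zeta$, and so $\tau_v/(1+\zeta)\le\log(1+\tau_v)\le\tau_v$.

Every $t$-truncated vine has the same number $m<d^2$ of edges. By (E.1), a vine with all its conditioned pairs in $\Gamma$ has $W_\Sigma\ge\delta^2m/(1+\zeta)^2$. Any other vine has $W_\Sigma\le\delta^2(m-1)/(1-\zeta)$. The first bound is larger, because
$$\frac{1-\zeta}{(1+\zeta)^2}\ge1-3\zeta>1-\frac1m .$$
An optimal vine therefore decides whether the formula is satisfiable. ∎
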